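\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Risk}{\mathrm{Risk}}
\newcommand{\Ropt}{\mathrm{Risk}_{\mathrm{opt}}}
\newcommand{\Rone}{\mathrm{Risk}_{1}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Peak}{\mathrm{Peak}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}

\title{Optimality of Linear Recovery among Polynomial-Time Estimates\\
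in Gaussian Observation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how close a polynomial-time estimate can come to the minimax
$\|\cdot\|_2$-risk of recovering $Bx$ from $\omega=Ax+\sigma\xi$, where $\xi$ is
Gaussian noise and $x$ lies in a given convex set $\X$. Fix an \emph{arbitrary}
symmetric convex body $K$ and $2\le p<\infty$, and let $\X$ range over the sets
defined by a bound on $\sum_i\|R_ix\|_K^p$. We show that the best nonoptimality
factor achievable in polynomial time, up to an additive term of the order of the
risk of a single linear form, is exactly a Gaussian moment $T_p(K)$. For $p=2$
this is the Gaussian type 2 constant of $K$. Linear estimates come arbitrarily
close to this factor, and no polynomial-time estimate does better, even when
$A=B=I$, unless 3-SAT has subexponential randomized algorithms. Under the
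analogous assumption on circuits, a class of symmetric signal sets closed under
products and inverse linear images admits efficient estimates that are optimal
within polylogarithmic factors only if linear estimates are optimal within such
factors.
\end{abstract}

\section{Introduction}
A signal $x$ is known to lie in a convex compact set $\X\subset\R^n$, symmetric
about the origin. We observe
\[
\omega=Ax+\sigma\xi,\qquad \xi\sim\cN(0,I_m),
\]
and wish to estimate $Bx\in\R^\nu$. The risk of an estimate $\wh w$ and the
minimax risk are
\[
\Risk[\wh w|\X]=\sup_{x\in\X}\big[\E\|\wh w(Ax+\sigma\xi)-Bx\|_2^2\big]^{1/2},
\qquad \Ropt[\X]=\inf_{\wh w}\Risk[\wh w|\X].
\]
Linear estimates $H^T\omega$ are asymptotically minimax on Sobolev ellipsoids
\cite{Pin}. They are minimax within a small constant factor in diagonal problems
over quadratically convex sets \cite{DLM}, and whenever $\nu=1$ \cite{Don}.
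Juditsky and Nemirovski \cite{JN1} removed all restrictions on $A$ and $B$. They
showed that on \emph{ellitopes}, a class of sets built from Euclidean balls and
closed under products and inverse linear images, semidefinite programming yields
a linear estimate that is minimax within a logarithmic factor. In \cite{JN2}
they extended this to sets built from the unit ball of the spectral norm.

On other sets, such as $\ell_1$-balls, linear estimates can be poor, and one
would like efficient nonlinear estimates to take over. Known results are of two
kinds. For $A=B=I$, the minimax rate is known on every bounded convex set, but
the estimate attaining it is not efficient \cite{N1}. Efficient near-optimal
estimates are known in special cases: polyhedral estimates on the sets just
mentioned and in some diagonal problems \cite{JN3}, and, for direct
observations, estimates on linear images of $\ell_1$-balls \cite{Zh}, on unit
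balls of symmetric norms \cite{N3}, and on bodies of type 2 over which quadratic
forms can be approximately maximized \cite{N2}. Neykov \cite{N2} also gives
evidence, based on the low-degree conjecture, that no efficient method covers all
symmetric convex sets. This leaves two questions. \emph{For which building blocks
can the theory of \cite{JN1} be carried out, if nonlinear estimates are allowed?
And can nonlinear estimates improve its guarantees?}

We answer both. Replace the Euclidean ball by an arbitrary symmetric convex body
$K$, and consider the signal sets
\[
\X=\Big\{x:\ \tfrac1N\textstyle\sum_{i=1}^N\|R_ix\|_K^p\le1\Big\},\qquad
2\le p<\infty .
\]
Put
\begin{equation}\label{Tp}
T_p(K)=\max_{W\in\mathcal C(K)}\big[\E_{G\sim\cN(0,W)}\|G\|_K^p\big]^{1/p},
\qquad \mathcal C(K)=\mathrm{conv}\{zz^T:z\in K\}.
\end{equation}
Let $\Rone[\X]$ be the largest minimax risk of estimating a linear form $g^TBx$
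with $\|g\|_2=1$. Our main result (Theorem \ref{main}) concerns guarantees
\[
\Risk[\wh w|\X]\le\varkappa\,\Ropt[\X]+C\,\Rone[\X]. \tag{$*$}
\]
For every $\varkappa>T_p(K)$, a polynomial-time linear estimate satisfies $(*)$,
with some $C$, for all $A$, $B$, $\sigma$ and $\X$. For $\varkappa<T_p(K)$, no
polynomial-time estimate of any kind satisfies $(*)$, whatever $C$ is, unless
3-SAT has subexponential randomized algorithms. The term $\Rone$ is at most
$\sigma$ for direct observations, so it is negligible in nonparametric problems.
With $C=0$, the best factor lies between $T_p(K)$ and $35T_p(K)$.

Theorem \ref{dichotomy} treats bodies $K_d$ of growing dimension. If their
type 2 constants are polylogarithmic, linear estimates are near-optimal on the
sets $\{x:R_ix\in K_d,\ i\le N\}$. Otherwise, under the circuit version of the
same assumption, no efficient estimate is.

The upper bounds adapt the Gaussian prior argument of \cite{Pin,JN1}. Our
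contribution is the matching lower bound. Computational lower bounds in
statistics usually treat one model and rest on an average-case conjecture
\cite{BR,MW}. The bound of \cite{ZWJ} rests on a worst-case assumption, but
applies to estimates with sparse output. Ours holds for every $K$, allows
arbitrary estimates, and gives the exact constant. In this respect it resembles
Raghavendra's theorem \cite{Rag} that, under the Unique Games Conjecture, one
semidefinite relaxation is optimal for every constraint satisfaction problem.

The closest technical precedents concern maximization of quadratic forms. The
exact threshold for $\ell_p$-balls is due to \cite{KNS,GRSW}, and \cite{BLN}
showed, under complexity assumptions, that constant factor approximation forces
the type 2 constant to grow slowly. From \cite{GRSW,BRS} we take the scheme of
encoding a formula by a linear subspace and applying a central limit theorem to
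its spread-out vectors. That scheme alone does not give hardness of estimation,
since an estimate need not know its own risk. We need an instance with
\emph{small} minimax risk, so the subspace must have only one exceptional
direction, and every vector orthogonal to it must be spread out. Constructing
such a subspace (Proposition \ref{isolation}) is the main step of the proof. It
uses an agreement test for alternating forms over a finite field, and does not
use the PCP theorem.

Section \ref{sec:main} describes the setting and the linear estimate and derives
the main result. Section \ref{sec:ext} treats bodies of growing dimension and
gives a byproduct on semidefinite relaxation. The remaining proofs are in the
Appendix.

\section{Situation and main result}\label{sec:main}
\subsection{Situation and goal}
Let $K\subset\R^d$ be a convex body symmetric about the origin, and let
$\|\cdot\|_K$ be its norm. By John's theorem, after a rational change of
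coordinates we may assume that
\begin{equation}\label{john}
\|z\|_2\le\|z\|_K\le2d\|z\|_2 .
\end{equation}
For $p\ge2$, rational or infinite, let $\fX_p(K)$ be the family of sets
\begin{equation}\label{setX}
\X=\{x\in\R^n:\|x\|_\X\le1\},\qquad
\|x\|_\X=\Big(\frac1N\sum_{i=1}^N\|R_ix\|_K^p\Big)^{1/p}.
\end{equation}
Here $n$ and $N$ are arbitrary, the $d\times n$ matrices $R_i$ have trivial
common kernel, and $\|x\|_\X=\max_i\|R_ix\|_K$ when $p=\infty$. Note that
$T_p(K)\ge1$. Two examples:
\begin{itemize}
\item For $K=[-1,1]$ we get the ellitopes $\{x:\|Ux\|_p\le1\}$ of \cite{JN1}.
Here $T_p(K)$ is the $L_p$-norm of a standard normal variable.
\item For the unit ball of $\ell_1^d$ and $p=2$ we get the sets
$\{x:\sum_i\|R_ix\|_1^2\le N\}$. Here $T_2(K)^2=1+\frac2\pi(d-1)$.
\end{itemize}

\paragraph{Efficient estimates.} An estimate is computed by a randomized
algorithm that receives rational data $A,B,\sigma,R_1,\dots,R_N$ of total bit
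length $\ell$. It chooses an integer $t$, reads the entries of $\omega$ rounded
to $2^{-t}\mathbf Z\cap[-2^t,2^t]$, and returns a rational vector. The algorithm
may depend on $K$ and $p$ in any way. Its running time is
\emph{quasi-polynomial} if it is at most $\exp(\ln^{O(1)}\ell)$. Our lower bounds
use the following assumption, which is implied by the randomized Exponential
Time Hypothesis.
\begin{quote}
\textbf{Assumption S.} For some $\alpha_0>0$, no randomized algorithm decides
satisfiability of 3-CNF formulas with $M$ variables in time
$O(2^{M^{\alpha_0}})$.
\end{quote}
Our goal is to find the infimum of the factors $\varkappa$ for which a
polynomial-time estimate satisfies $(*)$ on all of $\fX_p(K)$.

\subsection{Building the linear estimate}\label{sec:lin}
Let $\cQ$ be a convex compact set of positive semidefinite matrices that
contains $xx^T$ for all $x\in\X$. Consider the convex problem
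\begin{equation}\label{design}
\Opt=\min_H\max_{Q\in\cQ}\Big\{\sigma^2\Tr(H^TH)
+\Tr\big((B-H^TA)Q(B-H^TA)^T\big)\Big\}.
\end{equation}
For $Q=xx^T$ the expression in braces is the mean squared error of $H^T\omega$
at $x$. So an optimal $H_*$ gives a linear estimate with risk at most
$\sqrt{\Opt}$.

\begin{lemma}\label{upper}
Let $\tau^2=\max_{Q\in\cQ}\E_{G\sim\cN(0,Q)}\|G\|_\X^2$. Then, for $0<\eps\le1$,
\[
\sqrt{\Opt}\le34\,\tau\,\Ropt[\X],\qquad
\sqrt{\Opt}\le(1+\eps)\,\tau\,\big(\Ropt[\X]+24\eps^{-2}\Rone[\X]\big).
\]
\end{lemma}

For the set (\ref{setX}) we take
\begin{equation}\label{Q}
\cQ=\big\{Q\succeq0:\ \exists\,t\in\mathcal T,\ W_i\in\mathcal C(K):\
R_iQR_i^T\preceq t_iW_i,\ i\le N\big\},
\end{equation}
where $\mathcal T=\{t\ge0:\frac1N\sum_it_i^{p/2}\le1\}$, or $\mathcal T=[0,1]^N$
if $p=\infty$. When $K$ is a Euclidean ball, this gives the estimate of
\cite{JN1}. Let $Q\in\cQ$ and $G\sim\cN(0,Q)$. Moments of norms of a centered
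Gaussian vector increase with its covariance, so
$\E\|R_iG\|_K^p\le t_i^{p/2}T_p(K)^p$. Hence
\begin{equation}\label{tau}
\tau\le T_p(K)\qquad(p<\infty).
\end{equation}

If $K$ is a polytope with vertices $\pm z_j$, the constraints in (\ref{Q}) can be
written as $R_iQR_i^T\preceq\sum_j\mu_{ij}z_jz_j^T$, $\mu_{ij}\ge0$,
$\sum_j\mu_{ij}\le t_i$. Then (\ref{design}) is an explicit convex program,
solvable in polynomial time.\footnote{Rounding errors can be made as small as
$2^{-\mathrm{poly}(\ell)}$ for any polynomial. They are harmless, because the
two-point bound gives $\Ropt[\X]\ge2^{-\mathrm{poly}(\ell)}$ unless $B=0$.} For a
general fixed $K$, we use in (\ref{Q}) a rational polytope lying between $K$ and
$(1+\eps)K$. This multiplies the bound (\ref{tau}) by $1+\eps$.

\subsection{Lower-bounding the risk of efficient estimates}\label{sec:low}
Given a formula with a unique satisfying assignment, we will build a set
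$\X\in\fX_p(K)$ that contains a vector of length about 1 and lies within distance
about $1/T_p(K)$ of the line through that vector. An estimate that beats the
factor $T_p(K)$ must locate this line. We will see that it then does so with
noticeable probability even when its input is pure noise.

For finite sets $\cV$ and $\Sigma$, consider block vectors $f=(f_v)_{v\in\cV}$
with $f_v\in\R^\Sigma$. With $v$ uniform on $\cV$, put
\[
\langle f,g\rangle=\E_vf_v^Tg_v,\qquad\|f\|^2=\langle f,f\rangle,\qquad
\Peak(f)=\E_v\|f_v\|_\infty^2 .
\]
A \emph{labeling} is a block vector $e$ all of whose blocks are standard basis
vectors. It satisfies $\|e\|=1$ and $\langle f,e\rangle^2\le\Peak(f)$ for all $f$.

\begin{proposition}\label{isolation}
Let $0<\alpha\le1$. Given a 3-CNF formula $\Phi$ with $M$ variables and an
integer $L\ge2$, one can construct, in deterministic time
$L^{O_\alpha(M^\alpha)}$, sets $\cV,\Sigma$ and a rational subspace
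$\cE\subset\R^{\cV\times\Sigma}$ with the following properties.
\begin{enumerate}
\item[\rm(a)] If $\Phi$ is unsatisfiable, then $\Peak(f)\le\|f\|^2/L$ for all
$f\in\cE$.
\item[\rm(b)] If $\Phi$ is satisfiable, then $\cE$ contains a labeling $e$. If the
satisfying assignment is unique, then $\Peak(f)\le\|f\|^2/L$ for all $f\in\cE$
orthogonal to $e$.
\end{enumerate}
\end{proposition}

The geometry of $K$ enters through the next lemma.

\begin{lemma}\label{gadget}
Let $2\le p<\infty$, $T=T_p(K)$ and $0<\eps\le1/20$. Put $\mu=(\eps/d)^{c_p}$,
with $c_p$ a large enough integer. For every finite $\Sigma$ there are rational
matrices $Z_1,\dots,Z_I\in\R^{d\times\Sigma}$ of total bit length
$(d|\Sigma|/\eps)^{O_p(1)}$, with trivial common kernel and all columns in $K$,
such that
\begin{equation}\label{Zineq}
\Big(\frac1I\sum_{i=1}^I\|Z_ic\|_K^p\Big)^{2/p}\ge
(1-3\eps)^2T^2\big(\|c'\|_2^2-\mu^{-2}\|c'\|_\infty^2\big)
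\end{equation}
whenever $c'$ is obtained from $c\in\R^\Sigma$ by setting some (possibly none) of
its entries to zero. For fixed $K,p,\eps$, a randomized algorithm running in time
polynomial in $|\Sigma|$ outputs matrices with columns in $K$ that have the other
properties with probability at least $1/2$.
\end{lemma}

\paragraph{The signal set.} Let $\eps$ be rational. Apply Proposition
\ref{isolation} with $L=\lceil2/(\eps\mu^2)\rceil$, and then Lemma \ref{gadget}.
If $\cE=\{0\}$, then $\Phi$ is unsatisfiable, so assume $n=\dim\cE\ge1$.
Orthogonalization and rational rescaling give, in polynomial time, a rational
linear bijection $\Theta:\R^n\to\cE$ with
$\|x\|_2\le\|\Theta x\|\le(1+\eps)\|x\|_2$. Let $\X\in\fX_p(K)$ be given by the
$N=|\cV|I$ maps
\[
R_{v,i}\,x=Z_i(\Theta x)_v .
\]
The length of these data, and the time needed to build them from the $Z_i$, are
at most
\begin{equation}\label{size}
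(d/\eps)^{O_{\alpha,p}(M^\alpha)}.
\end{equation}

Suppose $\Phi$ has a unique satisfying assignment, and put $x_*=\Theta^{-1}e$.
Then $\|x_*\|_2\le1$. Each $R_{v,i}x_*$ is a column of $Z_i$, so $x_*\in\X$.

Now let $x\in\X$ and write $f=\Theta x=te+f^\perp$ with $f^\perp\perp e$. Let $f'$
be $f$ with its entries on the support of $e$ set to zero. The same operation
applied to $f^\perp$ also gives $f'$. Therefore
$\|f'\|^2\ge\|f^\perp\|^2-\Peak(f^\perp)$ and $\Peak(f')\le\Peak(f^\perp)$. Using
$p\ge2$, then (\ref{Zineq}) in each block, and then Proposition
\ref{isolation}(b), we get
\[
1\ge\|x\|_\X^2\ge\E_v\Big(\frac1I\sum_i\|Z_if_v\|_K^p\Big)^{2/p}
\ge(1-3\eps)^2T^2\Big(1-\frac{1+\mu^{-2}}L\Big)\|f^\perp\|^2 .
\]
Thus
\begin{equation}\label{tube}
\mathrm{dist}(x,\R x_*)\le\|f^\perp\|\le\rho:=\frac1{(1-4\eps)T}
\qquad\text{for all }x\in\X .
\end{equation}
Take $A=B=I$. Projecting $\omega$ onto $\R x_*$ has bias at most $\rho$ and
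variance $\sigma^2$. Hence
\begin{equation}\label{smallrisk}
\Ropt[\X]\le\rho+\sigma,\qquad\Rone[\X]\le\sigma .
\end{equation}

\paragraph{From an estimate to a satisfiability test.} Call $w\in\R^n$ a
\emph{certificate} if $\Peak(\Theta w)>\|\Theta w\|^2/L$. This can be checked in
polynomial time. By Proposition \ref{isolation}(a), an unsatisfiable formula has
no certificate. In the uniquely satisfiable case we claim that
\begin{equation}\label{noise}
\Risk[\wh w|\X]\le1-3\eps\quad\Longrightarrow\quad
\Prob\{\wh w(\sigma\xi)\text{ is a certificate}\}\ge\eps^2\exp(-1/\sigma^2).
\end{equation}
Indeed, let $f=\Theta\wh w(x_*+\sigma\xi)$. Then
$\E\|f-e\|\le(1+\eps)(1-3\eps)\le1-2\eps$. By Markov's inequality,
$\|f-e\|\le1-\eps$ with probability at least $\eps$. On this event $f\ne0$, and
$e$ is within $1-\eps$ of the line $\R f$, so
\[
\Peak(f)\ge\langle f,e\rangle^2\ge\eps\|f\|^2>\|f\|^2/L .
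\]
Thus $\wh w$ returns a certificate with probability at least $\eps$ under
$P_*=\cN(x_*,\sigma^2I)$. With $P_0=\cN(0,\sigma^2I)$, the Cauchy--Schwarz
inequality gives $P_*(\mathcal A)^2\le P_0(\mathcal A)\exp(\|x_*\|_2^2/\sigma^2)$
for every event $\mathcal A$. This proves (\ref{noise}).

\begin{theorem}\label{main}
Fix a symmetric convex body $K$ and a rational $p\ge2$, and let $T=T_p(K)$.
\begin{enumerate}
\item[\rm(i)] For every $\varkappa>T$ there are a constant $C$ and a linear
estimate $\wh w$, computable in polynomial time, such that for all
$\X\in\fX_p(K)$ and all $A,B,\sigma$,
\[
\Risk[\wh w|\X]\le\min\big\{\varkappa\,\Ropt[\X]+C\,\Rone[\X],\
35\,T\,\Ropt[\X]\big\}.
\]
\item[\rm(ii)] Let Assumption S hold, and let $0<\varkappa<T$ and $C\ge0$. Then no
estimate running in quasi-polynomial time satisfies
\[
\Risk[\wh w|\X]\le\varkappa\,\Ropt[\X]+C\,\Rone[\X]
\]
for all $\X\in\fX_p(K)$, even if $A=B=I$ and $\sigma$ is a fixed small constant.
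\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Section \ref{sec:lin} with $\eps$ small.

For (ii), suppose such an estimate exists. Fix rational $\eps,\sigma>0$ so small
that $\varkappa\rho+(\varkappa+C)\sigma\le1-3\eps$. Given $\Phi$, sample the $Z_i$,
and stop if their common kernel is nontrivial. Otherwise build $\X$, run $\wh w$
on simulated noise $\sigma\xi$, and accept if the output is a certificate. The
rounded noise can be sampled within total variation $\delta$ in time polynomial
in its length and in $\ln(1/\delta)$.

An unsatisfiable formula is never accepted. By (\ref{smallrisk}) and
(\ref{noise}), a uniquely satisfiable formula is accepted with probability
bounded away from zero. By (\ref{size}), the running time is
$\exp(O(M^{c\alpha}))$, where $c$ does not depend on $\alpha$.

By the Valiant--Vazirani theorem \cite{VV}, a randomized polynomial-time map on
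3-CNF formulas preserves unsatisfiability and makes a satisfiable formula with $M$
variables uniquely satisfiable with probability $\Omega(1/M)$. Composing with this
map and repeating $O(M)$ times, we decide 3-SAT in time $\exp(O(M^{c'\alpha}))$,
with $c'$ independent of $\alpha$. For small $\alpha$ this contradicts
Assumption S.
\end{proof}

\subsection{Discussion}
\paragraph{1. The estimate of \cite{JN1} has the best possible factor.} On the
sets $\{x:\|Ux\|_p\le1\}$, the threshold is $(\E|\zeta|^p)^{1/p}$ with
$\zeta\sim\cN(0,1)$. It equals $3^{1/4}$ for $p=4$. For $p=2$ it equals 1, in
agreement with Pinsker's theorem. For every $p>2$, Assumption S rules out a
polynomial-time estimate that is asymptotically minimax, in the sense of $(*)$,
on all these sets.

\paragraph{2. Arbitrary classes of signal sets.} Let a class of symmetric convex
bodies be closed under inverse images by injective linear maps and under the
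Hilbert sums $K\mapsto\{(z_1,\dots,z_N):\sum_i\|z_i\|_K^2\le1\}$. It contains
$\fX_2(K)$ for each of its members $K$. Suppose polynomial-time estimates achieve
the factor $\varkappa$ on these families for direct observations. Under
Assumption S, Theorem \ref{main} gives $T_2(K)\le\varkappa$ for every member.
Linear estimates then achieve the factor $35\varkappa$ on the whole class for all
$A$ and $B$, and any factor above $\varkappa$ in the sense of $(*)$.

\paragraph{3. Scope.} The theorem compares guarantees that hold uniformly over
the matrices $R_i$. On a particular set, such as the standard $\ell_1$-ball with
$A=B=I$, an efficient nonlinear estimate can be far better than every linear one.
Also, the estimate used to prove (\ref{smallrisk}) is itself linear. The theorem
shows that no efficient method can match it.

\section{Extensions}\label{sec:ext}
\subsection{Bodies of growing dimension}
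Let $K_d\subset\R^d$ be symmetric convex bodies satisfying (\ref{john}), where $d$
runs through an infinite set. Consider the signal sets
\begin{equation}\label{inter}
\X=\{x:R_ix\in K_d,\ i\le N\}\in\fX_\infty(K_d).
\end{equation}
They belong to every class that contains the $K_d$ and is closed under direct
products and inverse images by injective linear maps, as the ellitopes are. For
Euclidean balls $K_d$ they are intersections of elliptic cylinders. Call an
estimate \emph{near-optimal} if, for some constant $C$, its risk on every set
(\ref{inter}) is at most $C\ln^C(3dN)\,\Ropt[\X]$.

The bodies $K_d$ are arbitrary, so we allow estimates computed by randomized
circuits and use the circuit version of our assumption.
\begin{quote}
\textbf{Assumption S$'$.} For some $\alpha_0>0$ and all large $M$, 3-SAT with $M$
variables has no Boolean circuits of size $2^{M^{\alpha_0}}$.
\end{quote}

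\begin{theorem}\label{dichotomy}
{\rm(i)} If $T_2(K_d)=O(\ln^bd)$ for some $b$, the linear estimate given by
{\rm(\ref{design})} and {\rm(\ref{Q})} is near-optimal for all $A,B,\sigma$. It is
computable in polynomial time if, for instance, the $K_d$ are rational polytopes
whose vertices can be listed in polynomial time.

{\rm(ii)} If there is no such $b$ and Assumption S$\,'$ holds, then no estimate
computed by circuits of quasi-polynomial size is near-optimal, even for $A=B=I$.
\end{theorem}

Case (i) includes Euclidean balls and spectral norm balls, the building blocks of
\cite{JN1,JN2}. Case (ii) includes $\ell_r$-balls for each $1\le r<2$ and nuclear
norm balls.

\begin{proof}
(i) Let $Q\in\cQ$ and $G=Q^{1/2}\zeta$ with $\zeta\sim\cN(0,I_n)$. For $y$ in the
polar of $K_d$ we have $y^TR_iQR_i^Ty\le1$. So $\|R_iG\|_{K_d}$ is a 1-Lipschitz
function of $\zeta$, with mean at most $T_2(K_d)$. Gaussian concentration gives
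$\tau\le T_2(K_d)+\sqrt{2\ln N}+1$, and Lemma \ref{upper} applies.

(ii) Suppose a near-optimal estimate has circuits of size $O(\exp(\ln^C\ell))$. We
may take the same $C\ge1$ here and in the definition of near-optimality. Fix
$\alpha$, and put $M=\lceil\ln^{1/\alpha}d\rceil$. Carry out the construction of
Section \ref{sec:low} for $K_d$ with $p=2$ and $\eps=1/20$, with the $Z_i$ built
into the circuit. Use the resulting maps $R_{v,i}$ in (\ref{inter}). This set
still contains $x_*$, and it is contained in the set for $p=2$. So
(\ref{smallrisk}) and (\ref{noise}) hold with $T=T_2(K_d)$.

By (\ref{size}), the data have length $\exp(O(\ln^2d))$. The nonoptimality factor
is therefore at most an integer $\varkappa=O(\ln^{2C}d)$. For infinitely many $d$
we have $T\ge4\varkappa$. For these $d$, take $\sigma=1/(4\varkappa)$. The risk of
the estimate is then at most $\varkappa(\rho+\sigma)\le9/16<1-3\eps$. By
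(\ref{noise}), $O(\exp(16\varkappa^2))$ runs on pure noise distinguish
unsatisfiable formulas from uniquely satisfiable ones. The total circuit size is
\[
\exp\big(O(\ln^{4C}d)\big)=\exp\big(O(M^{4C\alpha})\big).
\]
Formulas with fewer than $M$ variables are handled by adding variables fixed by
unit clauses. Apply the Valiant--Vazirani map, reduce the error by repetition, and
fix the random bits. This gives circuits of size $\exp(O(M_0^{c\alpha}))$ for
3-SAT with $M_0$ variables, for infinitely many $M_0$, with $c$ independent of
$\alpha$. For small $\alpha$ this contradicts Assumption S$'$.
\end{proof}

\subsection{Byproduct on semidefinite relaxation}
The same construction determines how well quadratic forms can be maximized over
$\fX_p(K)$. For $K=[-1,1]$ the result is known, and under the weaker assumption
$\mathrm P\ne\mathrm{NP}$ \cite{KNS,GRSW}.

\begin{proposition}
Let $p<\infty$, $\X\in\fX_p(K)$, and let $\cQ$ be given by {\rm(\ref{Q})}. For every
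symmetric matrix $S$,
\[
\max_{x\in\X}x^TSx\le\max_{Q\in\cQ}\Tr(SQ)\le T_p(K)^2\max_{x\in\X}x^TSx .
\]
Under Assumption S, no quasi-polynomial-time algorithm approximates
$\max_{x\in\X}\|x\|_2^2$ on $\fX_p(K)$ within a constant factor smaller than
$T_p(K)^2$.
\end{proposition}

\begin{proof}
The first inequality is clear. For $G\sim\cN(0,Q)$ we have
$\Tr(SQ)=\E\,G^TSG\le\E\|G\|_\X^2\max_{x\in\X}x^TSx$, so (\ref{tau}) gives the
second. Now consider the set $\X$ of Section \ref{sec:low}. If $\Phi$ is
satisfiable, $\X$ always contains $\Theta^{-1}e$, whose length is at least
$1/(1+\eps)$. If $\Phi$ is unsatisfiable and (\ref{Zineq}) holds, the derivation of
(\ref{tube}) with $f'=f^\perp=f$ shows that $\X$ lies in the ball of radius $\rho$.
Take $\eps$ and $\alpha$ small.
\end{proof}

\appendix
\section{Proofs}
\subsection{Proof of Lemma \ref{upper}}
Let $\varphi(Q)$ be the minimum over $H$ of the expression in braces in
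(\ref{design}). By the minimax theorem, $\Opt=\varphi(Q)$ for some $Q\in\cQ$. Note
that $\tau\ge1$. For $t\ge1$, let $\eta\sim\cN(0,Q/t^2)$ be independent of $\xi$,
and let $\omega=A\eta+\sigma\xi$. Given $\omega$, the vector $B\eta$ is Gaussian,
with mean linear in $\omega$ and a nonrandom covariance $\Pi$. We have
\[
\Tr\,\Pi=\varphi(Q/t^2)\ge\Opt/t^2,\qquad\Prob\{\eta\notin\X\}\le\tau^2/t^2 .
\]
Let $\wh w$ be an estimate with risk $R$, and put
$\Delta=\|\wh w(\omega)-B\eta\|_2$. Then $\E(\Delta^2|\omega)\ge\Tr\,\Pi$.

\paragraph{1$^o$.} Take $t^2=24\tau^2$. Since $\Delta$ is conditionally the norm of
a Gaussian vector, $\E(\Delta^4|\omega)\le3[\E(\Delta^2|\omega)]^2$. The
Paley--Zygmund inequality gives $\Prob\{\Delta^2\ge\frac12\Tr\,\Pi\}\ge1/12$. With
probability at least $1/24$, this event occurs together with $\eta\in\X$. Hence
$R^2\ge\Tr\,\Pi/48\ge\Opt/(34\tau)^2$.

\paragraph{2$^o$.} Take $t=(1+\eps)\tau$, so that
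$\theta:=\Prob\{\eta\in\X\}\ge\eps/2$. Let $s^2$ be the largest eigenvalue of
$\Pi$. By the Gaussian Poincar\'e inequality, $\mathrm{Var}(\Delta|\omega)\le s^2$,
and so $\E(\Delta|\omega)\ge\sqrt{\Tr\,\Pi}-s$. By the Cauchy--Schwarz inequality,
\[
\theta R\ge\E\,\Delta1_{\eta\in\X}\ge\theta\big(\sqrt{\Tr\,\Pi}-s\big)-s\sqrt\theta .
\]
Thus $\sqrt{\Tr\,\Pi}\le R+2s/\sqrt\theta$.

It remains to bound $s$, which we may assume positive. Let $g$ be a leading unit
eigenvector of $\Pi$. The conditional density of $g^TB\eta$ is at most $1/(2s)$. So
any estimate of $g^TB\eta$ has error at most $\theta s/2$ with probability at most
$\theta/2$. It follows that $\Rone[\X]^2\ge(\theta/2)(\theta s/2)^2$. Therefore
$2s/\sqrt\theta\le6\theta^{-2}\Rone[\X]\le24\eps^{-2}\Rone[\X]$. \qed

\subsection{Proof of Lemma \ref{gadget}}
Constants in this proof depend only on $p$. Write a maximizer in (\ref{Tp}) as
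$\sum_jw_jz_jz_j^T$, with $z_j\in K$ and $w$ a probability vector. Round the $z_j$
to points of $K$ with $O(\ln(d/\eps))$ bits per entry, round $w$ to a dyadic
probability vector, and let $\zeta=\pm z_j$ with probability $w_j/2$ each. Let $W$ be
the covariance of $\zeta$ and $G\sim\cN(0,W)$. By (\ref{john}), the rounding can be
done so that $(\E\|G\|_K^p)^{1/p}\ge(1-\eps)T$. Again by (\ref{john}),
$\Omega(d^{-2})\le\Tr\,W\le1$.

Let $Z\in\R^{d\times\Sigma}$ have independent columns distributed as $\zeta$, and
put $\pi(c)=(\E\|Zc\|_K^p)^{1/p}$. By Jensen's inequality, $\pi(c)\ge\pi(c')$.

\paragraph{1$^o$.} We claim that $\pi(c)\ge(1-2\eps)T$ if $\|c\|_2=1$ and
$\|c\|_\infty\le\mu$. Let $F(x)=\min(\|x\|_K,a)$ and let $g\sim\cN(0,I_d)$ be
independent of $Z$ and $G$. Since $\|G\|_K-F(G)\le\|G\|_K^2/a$, we can choose
$a=O(d^2/\eps)$ and $b=\Omega(\eps d^{-3/2})$ so that both $\|G\|_K-F(G)$ and
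$\|bg\|_K$ have $L_p$-norm at most $\eps/4$.

The function $\Psi(x)=\E F(x+bg)^p$ has third directional derivatives
$O(a^pb^{-3})$. Replace the columns of $Z$ one at a time by independent copies of
$G$. The first two moments agree, so Taylor's formula gives
\[
|\E\Psi(Zc)-\E\Psi(G)|\le O(a^pb^{-3})\sum_j|c_j|^3\le O(a^pb^{-3})\,\mu\le(\eps/4)^p
\]
when $c_p$ is large. Hence the $L_p$-norms of $F(Zc+bg)$ and $F(G+bg)$ differ by at
most $\eps/4$. Removing the smoothing on both sides and then the truncation costs
at most $3\eps/4$. So $\pi(c)\ge(1-\eps)T-\eps\ge(1-2\eps)T$.

\paragraph{2$^o$.} Let $Z_1,\dots,Z_I$ be independent copies of $Z$, and put
$\wh\pi(c)=(\frac1I\sum_i\|Z_ic\|_K^p)^{1/p}$. On the unit sphere,
$\|Zc\|_K\le|\Sigma|^{1/2}$ and $\pi(c)\ge(\Tr\,W)^{1/2}\ge\Omega(1/d)$. Both $\pi$
and $\wh\pi$ are $|\Sigma|^{1/2}$-Lipschitz. Take a net of the sphere whose mesh is
a small multiple of $\eps/(d|\Sigma|^{1/2})$. The logarithm of its size is
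$O(|\Sigma|\ln(d|\Sigma|/\eps))$. By Hoeffding's inequality on this net,
$I=(d|\Sigma|/\eps)^{O(1)}$ suffices to have $\wh\pi\ge(1-\eps)\pi$ everywhere, with
probability at least $1/2$.

On this event the common kernel is trivial. If $\|c'\|_\infty\le\mu\|c'\|_2$, then
(\ref{Zineq}) follows from $1^o$. Otherwise its right-hand side is negative. \qed

\subsection{Proof of Proposition \ref{isolation}}
The blocks will be subspaces of a vector space over a finite field, and a
satisfying assignment will be encoded by an alternating form. We first show that
short lists of local labels can agree often only if they come from global forms.
We then encode $\Phi$, and finally define $\cE$. Notation in this subsection is
local.

Throughout, $\F$ is the field with $q$ elements, where $q$ is an odd prime. We use
two standard facts. A nonzero polynomial of degree $k$ over $\F$ vanishes on at
most a fraction $k/q$ of all points (the Schwartz--Zippel lemma). If $C$ is a
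finite subset of an abelian group and $|C+C|\le\varrho|C|$, then the fivefold
sumset of $C$ has at most $\varrho^5|C|$ elements (Pl\"unnecke's inequality
\cite[Chapter 6]{TV}). We also use a simple counting bound.

\begin{lemma}\label{count}
Let $0<\gamma\le L$. In a space of measure at most $L$, consider a family of sets
of measure at least $\gamma$ whose pairwise intersections have measure at most
$\gamma^2/(5L)$. The family has fewer than $2L/\gamma$ members.
\end{lemma}
\begin{proof}
Otherwise take $t=\lceil2L/\gamma\rceil\le3L/\gamma$ of the sets. Their union has
measure at least $t\gamma-t^2\gamma^2/(10L)>L$.
\end{proof}

\subsubsection{A local inverse theorem}
Let $V'$ be a vector space over $\F$ with $n$ elements, and let $k\ge2$. For an
alternating form $\phi$, write $\iota_u\phi=\phi(u,\cdot,\dots,\cdot)$. If
$\phi\ne0$ has positive degree, then $\{u:\iota_u\phi=0\}$ is a proper subspace, so
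it has at most $n/q$ elements.

Let $\Omega$ be the vector space of pairs $(u,\phi)$, where $u\in V'$ and $\phi$ is
an alternating $(k-1)$-form on $V'$. Write
\[
(u,\phi)\perp(u',\phi')\quad\text{if}\quad\iota_{u'}\phi+\iota_u\phi'=0 .
\]
This condition is linear in each pair. For an alternating $k$-form $\psi$, put
$\Gamma_\psi=\{(u,\iota_u\psi):u\in V'\}$. Any two points of $\Gamma_\psi$ are
orthogonal.

A \emph{cone} is a set closed under multiplication by nonzero scalars. In the next
two lemmas, $L\ge1$, $0<\delta\le1$ and $q\ge(2L/\delta)^{100}$. The set
$S\subset\Omega$ is a cone of pairs with $u\ne0$ and $\iota_u\phi=0$, containing at
most $L$ pairs for each $u$.

\begin{lemma}\label{cone}
Let $S'\subset S$ be a cone such that $S'\times S$ contains at least $\delta n^2$
orthogonal pairs. Then $|\Gamma_\psi\cap S'|\ge\delta n/(4L)$ for some alternating
$k$-form $\psi$.
\end{lemma}

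\begin{proof}
Steps $1^o$ and $2^o$ follow the dependent random choice proof of the
Balog--Szemer\'edi--Gowers theorem \cite{SSV,TV}, arranged so that all sets remain
cones.

$1^o$. Put $\gamma=\delta^2/(16L^3)$. Let $Z$ be the cone of points of $\Omega$ that
are orthogonal to at least $\gamma n$ points of $S$. If $(u',\phi')$ is orthogonal
to both $(u,\phi_1)$ and $(u,\phi_2)$, then $\iota_{u'}(\phi_1-\phi_2)=0$. For
$\phi_1\ne\phi_2$, at most $Ln/q$ points of $S$ satisfy this. By Lemma \ref{count},
$Z$ has at most $2L/\gamma$ points for each $u$. So $|Z|\le2Ln/\gamma$.

$2^o$. For $y\in S$ let $Y_y=\{x\in S':x\perp y\}$. Then
$\sum_y|Y_y|^2\ge\delta^2n^3/L$. Let $b_y$ be the number of pairs
$(x,x')\in Y_y^2$ with $x-x'\notin Z$. Such a pair lies in $Y_y^2$ for fewer than
$\gamma n$ points $y$, so $\sum_yb_y\le L^2\gamma n^3=\delta^2n^3/(16L)$. Hence some
$y$ has $|Y_y|^2-8b_y\ge\delta^2n^2/(2L^2)$. For $Y=Y_y$ this gives
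$|Y|\ge\delta n/(2L)$ and $b_y\le|Y|^2/8$.

Let $C$ be the set of $x\in Y$ such that $x-x''\notin Z$ for at most $|Y|/4$ points
$x''\in Y$. It is a cone, and $|C|\ge|Y|/2\ge\delta n/(4L)$. For $x,x'\in C$ there
are at least $|Y|/2$ points $x''$ with $x-x''\in Z$ and $x'-x''\in Z$. So each
element of $C-C$ is a difference of two elements of $Z$ in at least $|Y|/2$ ways.
Thus $H:=C+C=C-C$ satisfies
\[
|H|\le2|Z|^2/|Y|\le\varrho|C|,\qquad\varrho=(2L/\delta)^{14}.
\]

$3^o$. The cone $H$ is a subspace. Otherwise take $x\in(H+H)\setminus H$. The sets
$cx+C$, $c\ne0$, are pairwise disjoint and lie in the fivefold sumset of $C$. So
$q-1\le\varrho^5$, which is false. Also $C\subset H$, because $q$ is odd.

We have $|H|\le\varrho Ln<qn$, so $|H|\le n$. The projection of $C$ to $V'$ has at
least $|C|/L>2n/q$ points. Hence $H$ projects onto $V'$, and it is the graph of a
linear map $u\mapsto\phi_u$. The quadratic map $u\mapsto\iota_u\phi_u$ vanishes at
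more than $2n/q$ points, so it vanishes identically. Therefore
$\psi(u,v_2,\dots,v_k)=\phi_u(v_2,\dots,v_k)$ is alternating, and
$\Gamma_\psi=H\supset C$.
\end{proof}

\begin{lemma}\label{link}
Let $\Psi$ be the set of alternating $k$-forms $\psi$ with
$|\Gamma_\psi\cap S|\ge\delta(n-1)/(4L)$. Then $|\Psi|\le8L^2/\delta$, and the matrix
\[
\Delta(x,y)=1[x\perp y]-\sum_{\psi\in\Psi}1[x,y\in\Gamma_\psi],\qquad x,y\in S,
\]
satisfies $\sum_{x,y}\Delta(x,y)^2\le2\delta n^2$.
\end{lemma}

\begin{proof}
Two distinct graphs $\Gamma_\psi$ share at most $(n-1)/q$ nonzero points, so Lemma
\ref{count} gives the bound on $|\Psi|$. Split the rows $x$ according to the number
of graphs $\Gamma_\psi$, $\psi\in\Psi$, that contain $x$.

The rows in no graph form a cone $S'$. They contribute less than $\delta n^2$, since
otherwise Lemma \ref{cone} would give $\psi\in\Psi$ whose graph meets $S'$.

There are at most $|\Psi|^2n/q$ rows in two or more graphs. They contribute at most
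$|\Psi|^4Ln^2/q$.

Finally let $x=(u,\iota_u\psi)$ lie in exactly one graph. Then $\Delta(x,y)\in\{0,1\}$.
The value 1 requires $y=(u',\phi')\notin\Gamma_\psi$ and
$\iota_u(\phi'-\iota_{u'}\psi)=0$. For given $\psi$ and $y$ this leaves at most $n/q$
vectors $u$. These rows contribute at most $|\Psi|Ln^2/q$. By the bound on $q$, the
last two contributions add up to at most $\delta n^2$.
\end{proof}

\subsubsection{From local lists to global forms}
Let $V=\F^s$ with $s\ge r\ge2$. For a subspace $U$ with basis $u_1,\dots,u_j$, where
$j\le r$, put
\[
W_U=u_1\wedge\dots\wedge u_j\wedge\Lambda^{r-j}V\subset\Lambda^rV .
\]
A \emph{label} of $U$ is a linear functional $\lambda$ on $W_U$. If $U\subset U'$,
then $W_{U'}\subset W_U$, so $\lambda$ restricts to a label $\lambda|U'$ of $U'$. The
labels of $\{0\}$ are the alternating $r$-forms on $V$. We call them \emph{global
forms}.

Let $\cP_j$ be the set of pairs $(U,\lambda)$ with $\dim U=j$. We view real functions
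on $\cP_j$ as block vectors with blocks indexed by $U$, so that
$\|g\|^2=\E_U\sum_\lambda g(U,\lambda)^2$. Define an operator $D_j$ from functions on
$\cP_j$ to functions on $\cP_{j+1}$, and its adjoint, by
\[
(D_jg)(U',\lambda')=\E_{U\subset U'}\sum_{\lambda:\,\lambda|U'=\lambda'}g(U,\lambda),
\qquad(D_j^*h)(U,\lambda)=\E_{U'\supset U}\,h(U',\lambda|U').
\]
An \emph{$L$-list} is a subset of $\cP_j$ with at most $L$ labels for each $U$. For a
global form $\psi$, let $e_\psi$ be the indicator of the pairs $(U,\psi|U)$ in
$\cP_{r-1}$. It is a labeling.

\begin{lemma}\label{global}
For each $r$ there is $c$ with the following property. Let $L\ge2$, $q\ge L^c$, and let
$S\subset\cP_{r-1}$ be an $L$-list. Call a global form $\psi$ \emph{rich} if
$\Prob_U\{(U,\psi|U)\in S\}\ge L^{-c}$. Let $g$ be supported on $S$, and suppose that
every rich $\psi$ satisfies $\supp e_\psi\subset S$ and $\langle g,e_\psi\rangle=0$.
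Then $\|D_{r-1}g\|^2\le\|g\|^2/L$.
\end{lemma}

\begin{proof}
We descend one dimension at a time, in the manner of Garland's method \cite{Gar}. Put
$\delta=(3rL)^{-2}$, $L_{r-1}=L$, $S_{r-1}=S$ and $g_{r-1}=g$. For $j=r-1,\dots,1$,
define
\begin{gather*}
\eta_j=\delta/(4L_j),\qquad L_{j-1}=8L_j^2/\delta,\\
S_{j-1}=\big\{(U_0,\psi)\in\cP_{j-1}:\
\Prob_{U\supset U_0}\{(U,\psi|U)\in S_j\}\ge\eta_j\big\},\qquad
g_{j-1}=1_{S_{j-1}}D_{j-1}^*g_j .
\end{gather*}
All $L_j$ and $1/\eta_j$ are $L^{O_r(1)}$. Choose $c$ so that
$L^c\ge(2L_j/\delta)^{100}$ for all $j$, and $L^{-c}\le\prod_j\eta_j$.

$1^o$. Suppose $S_j$ is an $L_j$-list. We show that $S_{j-1}$ is an $L_{j-1}$-list and
that
\begin{equation}\label{step}
\|D_jg_j\|^2\le\|g_{j-1}\|^2+3\sqrt\delta\,\|g_j\|^2 .
\end{equation}
Fix $U_0$ of dimension $j-1$, and put $V'=V/U_0$, $n=|V'|$ and $k=r-j+1$. Wedging with
a basis of $U_0$ identifies $\Lambda^kV'$ with $W_{U_0}$. So the labels of $U_0$ are
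the alternating $k$-forms on $V'$. Represent each $(U,\lambda)\in S_j$ with
$U\supset U_0$ by the $q-1$ pairs
\[
(u,\lambda(u\wedge\cdot))\in\Omega,\qquad0\ne u\in U/U_0 .
\]
These pairs form a cone to which Lemma \ref{link} applies, with $L_j$ in place of $L$.
A pair lies in $\Gamma_\psi$ exactly when $\lambda=\psi|U$. Thus the set $\Psi$ of that
lemma is the set of labels of $U_0$ in $S_{j-1}$, and $S_{j-1}$ is an $L_{j-1}$-list.
Moreover, labels of distinct spaces $U_1,U_2\supset U_0$ have the same restriction to
$U_1+U_2$ exactly when their pairs are orthogonal. Viewing $g_j$ as a function on the
cone, put
\[
J=\E_{U_0}\,(n-1)^{-2}\sum_{x\perp y}g_j(x)g_j(y).
\]

Both $\|D_jg_j\|^2$ and $J$ are expectations over a random pair $U_1,U_2$ of
$j$-dimensional spaces. In the first, these are independent hyperplanes of a random
$(j+1)$-space. In the second, they are independent spaces containing a random $U_0$. In
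both cases $U_1=U_2$ has probability at most $1/q$. Given $U_1\ne U_2$, the pair is
uniform among pairs with $(j-1)$-dimensional intersection, and the two integrands
coincide. Each integrand is at most $\|(g_j)_{U_1}\|_1\|(g_j)_{U_2}\|_1$ in absolute
value. Given either $U_1=U_2$ or $U_1\ne U_2$, each $U_i$ is uniform, so this bound has
conditional expectation at most $L_j\|g_j\|^2$. Hence
\[
\big|\|D_jg_j\|^2-J\big|\le3L_j\|g_j\|^2/q\le\sqrt\delta\,\|g_j\|^2 .
\]
If we replace $1[x\perp y]$ in $J$ by $\sum_{\psi\in\Psi}1[x,y\in\Gamma_\psi]$, we get
exactly $\|g_{j-1}\|^2$. By Lemma \ref{link} and the Cauchy--Schwarz inequality, this
changes $J$ by at most $\sqrt{2\delta}\,\frac n{n-1}\|g_j\|^2\le2\sqrt\delta\|g_j\|^2$.
This proves (\ref{step}).

$2^o$. We have $g_0=0$. Indeed, let $\psi\in S_0$. Along a random increasing chain of
subspaces, all restrictions of $\psi$ lie in the sets $S_j$ with probability at least
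$\prod_j\eta_j$. So $\psi$ is rich, and $\supp e_\psi\subset S$. By downward induction on
$j$, every restriction of $\psi$ to a $j$-space lies in $S_j$. The indicators
$1_{S_j}$ therefore do not affect $g_0(\psi)$, and $g_0(\psi)=\langle g,e_\psi\rangle=0$.

$3^o$. We prove by induction that $\|D_jg_j\|^2\le3j\sqrt\delta\,\|g_j\|^2$. For $j=0$
this is $2^o$. If it holds for $j-1$, then
\[
\|g_{j-1}\|^2=\langle D_{j-1}g_{j-1},g_j\rangle\le
\big(3(j-1)\sqrt\delta\big)^{1/2}\|g_{j-1}\|\,\|g_j\| .
\]
So $\|g_{j-1}\|^2\le3(j-1)\sqrt\delta\,\|g_j\|^2$, and (\ref{step}) completes the
induction. Finally, $3(r-1)\sqrt\delta\le1/L$.
\end{proof}

\subsubsection{Encoding the formula}
An invertible linear map of $V$ acts on subspaces, labels and global forms. This action
commutes with restriction.

\begin{lemma}\label{encode}
For each $\alpha\in(0,1]$ there is $r$ with the following property. From $\Phi$ and $q$
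one can construct, in time $q^{O_\alpha(M^\alpha)}$, a space $V=\F^s$ with
$r\le s=O_\alpha(M^\alpha)$, a set $\mathcal G$ of invertible linear maps of $V$, and a
set of \emph{legal} elements of $\cP_{r-1}$, such that:
\begin{enumerate}
\item[\rm(a)] each satisfying assignment $a$ gives a global form $\psi_a$ that is fixed
by $\mathcal G$ and has only legal restrictions;
\item[\rm(b)] every other global form either has at least $(q-1)/r$ distinct images
under $\mathcal G$, or has a legal restriction to at most a fraction $2r/q$ of the
$(r-1)$-spaces.
\end{enumerate}
\end{lemma}

\begin{proof}
$1^o$. \emph{A system with few tensor unknowns.} Put $t=\lceil2/\alpha\rceil$ and
$h=\lceil M^{1/t}\rceil$. Add variables fixed by unit clauses so that $\Phi$ has $h^t$
variables. A \emph{mode} $\mu$ is a group of $h$ formal variables
$x_{\mu,1},\dots,x_{\mu,h}$. The \emph{type} of a tensor is a set of modes; the tensor is
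a linear combination, over $\F$, of products of one variable from each of these modes.
We use $6t$ modes, split into six batches of $t$. Our equations are linear relations
among products of constant and unknown tensors. The factors in each product have
disjoint types, and all terms of an equation have the same type.

We need two operations. The equations
\[
P=\sum_ix_{\mu,i}P^{(i)},\qquad P'=\sum_ix_{\mu',i}P^{(i)}
\]
say that $P'$ is $P$ with the mode $\mu$ renamed to a mode $\mu'$ outside its type. The
equations
\[
P=\sum_{i,i'}x_{\mu,i}x_{\mu',i'}P^{(i,i')},\qquad P'=\sum_ix_{\mu,i}P^{(i,i)}
\]
say that $P'$ is the diagonal of $P$ in the modes $\mu,\mu'$. Each operation adds at most
$h^2+1$ unknowns, all determined by $P$.

Let $a$ be an unknown tensor on batch 1, with one entry $a_i$ for each variable of
$\Phi$. By $2t$ renamings, make copies of $a$ on batches 2 and 3. Write $a^{[1]}=a$ and
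$a^{[0]}=\mathbf1-a$, where $\mathbf 1$ is the all-ones tensor. For
$\beta\in\{0,1\}^3$, let $C_\beta$ be the constant 0/1 tensor on batches 4--6 whose entry
$(i_1,i_2,i_3)$ is 1 in the following two cases:
\begin{itemize}
\item a clause forbids the values $\beta$ on the variables $i_1,i_2,i_3$ (repetitions
are allowed);
\item $i_1=i_2=i_3$ and $\beta=(0,1,1)$.
\end{itemize}
Introduce an unknown equal to
$a^{[\beta_1]}\otimes a^{[\beta_2]}\otimes a^{[\beta_3]}\otimes C_\beta$, using the three
copies of $a$. After $3t$ diagonal operations, its entries become
$a_{i_1}^{[\beta_1]}a_{i_2}^{[\beta_2]}a_{i_3}^{[\beta_3]}C_\beta(i_1,i_2,i_3)$. Require
this tensor to vanish, for each $\beta$. The second case forces $a_i\in\{0,1\}$, and the
first then forces all clauses to hold. So the solutions of the system correspond
bijectively to the satisfying assignments. There are $O_t(h^2)=O_\alpha(M^\alpha)$
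unknowns.

$2^o$. \emph{Alternating forms.} Order the modes and let the variables anticommute.
Tensors become alternating forms. Tensor products become wedge products, up to signs
that depend only on the types, and we put these signs into the equations. Add a mode
consisting of a single variable $z$. For each unknown $P$ introduced so far, add an
unknown $P^+$ and the equation $P^+=z\wedge P$. All degrees are now at most $k:=6t+1$.
Let $V_0$ be the space on which the variables are coordinates.

Let $u=(u_1,\dots,u_k)\in V_0^k$, and write $u_J=(u_i)_{i\in J}$ for
$J\subset\{1,\dots,k\}$. Evaluate each equation on every $u_J$ of the appropriate length,
and expand the wedge products. This gives polynomial conditions on $u$ and on the numbers
$v_{P,J}=P(u_J)$, where $|J|=\deg P$. We call these conditions the \emph{checks}.

Suppose that for each pair $(P,J)$ we have a form $P_J$ of the type of $P$, and that the
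checks hold for all $u$ with $v_{P,J}=P_J(u_J)$. We claim that $P_J$ does not depend on
$J$. Let $P$ be an unknown from $1^o$ and let $|J'|=\deg P+1$. By its type,
$P^+_{J'}=z\wedge Q$ for a form $Q$ of the type of $P$. The check of $P^+=z\wedge P$ at
$u_{J'}$ reads
\[
\sum_{i\in J'}\pm z(u_i)\,(Q-P_{J'\setminus i})(u_{J'\setminus i})=0 .
\]
The coordinates $z(u_i)$ do not occur in the second factors, so $P_{J'\setminus i}=Q$ for
all $i\in J'$. Any two sets $J$ of equal size are joined by exchanges of single elements.
This proves the claim for $P$, and then for $P^+$. So such families $(P_J)$ correspond
bijectively to satisfying assignments. For any other family, some check is a nonzero
polynomial in $u$ of degree at most $k$.

$3^o$. \emph{One global form.} Put $r=k+1$. Extend $V_0$ to $V$ by adding coordinates
$\theta_1,\dots,\theta_k$, each a mode by itself, and one \emph{tag} coordinate $y_{P,J}$
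for each pair $(P,J)$. Then $\dim V=O_\alpha(M^\alpha)$. Call a global form
\emph{regular} if it equals
\begin{equation}\label{regular}
\psi=\sum_{P,J}P_J\wedge\theta_{J^c}\wedge y_{P,J},\qquad
\theta_{J^c}=\bigwedge_{i\notin J}\theta_i,
\end{equation}
with each $P_J$ of the type of $P$. Let $\psi_a$ be the regular form given by a
satisfying assignment $a$.

To the tag $y_{P,J}$ attach the $k$ modes consisting of the type of $P$ and the
$\theta_i$ with $i\notin J$. For each mode $\mu$ and each scalar $c\ne0$, put into
$\mathcal G$ the map that multiplies the variables of $\mu$ by $c$ and the tags attached
to $\mu$ by $c^{-1}$. It multiplies a monomial of degree $r$ by $c^w$, where $w$ is the
number of its variables in $\mu$ minus the number of its tags attached to $\mu$. Regular
forms are fixed by all these maps.

Conversely, suppose a monomial with $b$ tags has $w=0$ for every mode. Summing over modes
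gives $r-b=bk$, so $b=1$. The monomial then has one variable from each mode attached to
its tag, so it is regular. Thus a form that is not regular contains a monomial with
$0<|w|\le r$ for some mode. Such a form has at least $(q-1)/r$ images under $\mathcal G$.

$4^o$. \emph{Legal labels.} Call a $k$-space $U$ \emph{generic} if it has a basis
$\bar u_1,\dots,\bar u_k$ with $\theta_i(\bar u_j)=\delta_{ij}$. This basis is unique. Let
$u_j$ be the $V_0$-component of $\bar u_j$. A uniform $U$ is generic with probability at
least $1-k/q$, and given this, $u$ is uniform on $V_0^k$.

Let $\partial_{P,J}\in V$ be the basis vector dual to $y_{P,J}$. For $\psi$ as in
(\ref{regular}),
\[
\psi(\bar u_1,\dots,\bar u_k,\partial_{P,J})=\varepsilon_JP_J(u_J),
\]
where the sign $\varepsilon_J$ depends only on $J$. Declare $(U,\lambda)$ legal if $U$ is
not generic, or if all checks hold for $u$ and
$v_{P,J}=\varepsilon_J\lambda(\bar u_1\wedge\dots\wedge\bar u_k\wedge\partial_{P,J})$.
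All restrictions of each $\psi_a$ are legal. By $2^o$ and the Schwartz--Zippel lemma,
any other regular form has a legal restriction with probability at most $2k/q$. Finally,
$|\cP_{r-1}|\le q^{rs}$, and legality can be tested in time polynomial in $M$ and $q$.
\end{proof}

\subsubsection{The subspace $\cE$}
Let $r$ be given by Lemma \ref{encode} and $c$ by Lemma \ref{global}. Take a prime $q$
between $L^{c'}$ and $2L^{c'}$, where $c'$ is large in terms of $r$ and $c$, and apply
Lemma \ref{encode}. Let $\cV$ be the set of $(r-1)$-spaces of $V$. Each has $q^{s-r+1}$
labels, which we identify with a set $\Sigma$. Let $\cE$ consist of the functions $f$ on
$\cP_{r-1}$ such that
\begin{enumerate}
\item[(E1)] for each $(U',\lambda')\in\cP_r$, the sum
$\sum_{\lambda:\,\lambda|U'=\lambda'}f(U,\lambda)$ is the same for all hyperplanes
$U\subset U'$;
\item[(E2)] $f$ vanishes on the elements that are not legal;
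\item[(E3)] $f$ is invariant under $\mathcal G$.
\end{enumerate}
These linear equations have coefficients $0,\pm1$ and can be listed in time
$L^{O_\alpha(M^\alpha)}$. For each satisfying assignment $a$, the labeling
$e_{\psi_a}$ belongs to $\cE$.

Suppose now that $\Phi$ has at most one satisfying assignment. Put $e=e_{\psi_a}$ if there
is one, and $e=0$ otherwise. Let $f\in\cE$ satisfy $\langle f,e\rangle=0$. We must show
that $\Peak(f)\le\|f\|^2/L$. Define
\[
S=\big\{(U,\lambda):f(U,\lambda)^2>\|f_U\|_2^2/(2L)\big\}\cup\supp e,\qquad g=1_Sf .
\]
Since $\Peak(f)\le\|g\|^2+\|f\|^2/(2L)$, it suffices to prove that
$\|g\|^2\le\|f\|^2/(2L)$.

\paragraph{1$^o$.} The set $S$ is a $2L$-list of legal elements, and it is invariant under
$\mathcal G$. We apply Lemma \ref{global} with $8L$ in place of $L$. By the
Schwartz--Zippel lemma, two distinct global forms have the same restriction to at most a
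fraction $r/q$ of the $(r-1)$-spaces. So by Lemma \ref{count}, the number of rich forms is
less than $2(8L)^{c+1}<(q-1)/r$. The set of rich forms is invariant under $\mathcal G$,
and each rich form has a legal restriction with probability at least $(8L)^{-c}>2r/q$. By
Lemma \ref{encode}(b), the only possible rich form is $\psi_a$. We have
$\supp e\subset S$ and $\langle g,e\rangle=\langle f,e\rangle=0$. Thus, with $D=D_{r-1}$,
\begin{equation}\label{Dg}
\|Dg\|^2\le\|g\|^2/(8L).
\end{equation}

\paragraph{2$^o$.} Write $f=f_0+\bar f$, where $\bar f$ is constant on each block and $f_0$
has zero sum on each block. Summing (E1) over $\lambda'$ shows that the block sums of $f$
agree on all hyperplanes of each $U'$. Every $\lambda'$ has $|\Sigma|/q$ extensions to each
hyperplane. So $\bar f$ satisfies (E1), and hence so does $f_0$.

For fixed $U$ and random $U'\supset U$, the space $W_{U'}$ is a uniform line in
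$W_U\cong V/U$. So two distinct labels of $U$ agree on $U'$ with a probability
$\kappa\le1/q$ that does not depend on $U$ or on the labels. By (E1),
\[
(D^*Df_0)(U,\lambda)=\E_{U'\supset U}\sum_{\tilde\lambda:\,\tilde\lambda|U'=\lambda|U'}
f_0(U,\tilde\lambda)=(1-\kappa)f_0(U,\lambda).
\]
In particular $\|Df_0\|^2=(1-\kappa)\|f_0\|^2$. Also
$\|1_S\bar f\|^2\le(2L/q)\|\bar f\|^2$, because $|\Sigma|\ge q$. With (\ref{Dg}), we obtain
\[
\|g\|^2=\langle g,f\rangle=\frac{\langle Dg,Df_0\rangle}{1-\kappa}
+\langle g,1_S\bar f\rangle
\le\Big(\frac1{\sqrt{8(1-\kappa)L}}+\sqrt{\frac{2L}q}\Big)\|g\|\,\|f\|
\le\frac{\|g\|\,\|f\|}{\sqrt{2L}} .
\]
This proves Proposition \ref{isolation}. \qed

\end{document}
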